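\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Left-orderability and Alexander polynomial]{Left-orderable fundamental group and Alexander polynomial of fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any fibered knot in an integral homology $3$-sphere, we show that the slope $p/q$ is detected by a left-ordering of the knot group whenever $p$ divides a positive integer $e$ such that the coefficients of the Alexander polynomial in degrees above $e$ have non-zero sum. These sums are Seiberg--Witten invariants of the knot exterior. As a consequence, we obtain criteria for a toroidal manifold to have left-orderable fundamental group.
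\end{abstract}

\maketitle

\section{Introduction}

A \textit{left-ordering\/} of a group is a strict total ordering preserved by all left-multiplications, and a non-trivial group which has one is called \textit{left-orderable}. The $L$-space conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that, among irreducible rational homology $3$-spheres, those with left-orderable fundamental group are exactly those whose Heegaard Floer homology is larger than the minimum possible. One half of this conjecture asks us to manufacture an ordering out of the non-vanishing of a gauge-theoretic invariant.

The known constructions of orderings start from other data. Hakamata and Teragaito \cite{HT} followed a path of $SL_2(\R)$-representations to treat the slopes in $[0,4]$ on hyperbolic twist knots. Culler and Dunfield \cite{CD}, Gao \cite{Ga}, and Dunfield and Rasmussen \cite{DR} developed this method, using in particular the paths which issue from roots of the Alexander polynomial. A second method starts from a taut foliation or a pseudo-Anosov flow (\cite{Hu,Zh,Zu}).

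For a knot exterior $M$, the conjecture has a relative form. Any left-ordering of $\pi_1(M)$ determines a line in $H_1(\partial M;\R)$, which separates the positive peripheral elements from the negative ones. A slope $\alpha$ is \textit{order-detected\/} if some left-ordering and all of its conjugates determine the line spanned by $\alpha$ (\cite{BC}). It is expected that these are the slopes outside the interior of the set of $L$-space slopes. Boyer, Gordon and Hu \cite{BGH} used a taut foliation to detect the slopes $p/q$ with $p$ dividing $2g-1$, where $g$ is the genus, and deduced that irreducible toroidal homology spheres have left-orderable fundamental groups. The number $2g-1$ corresponds to the extremal term of the Alexander polynomial.

The purpose of this paper is to obtain orderings from all the terms. Let $K$ be a fibered knot of genus $g\ge 1$ in an integral homology $3$-sphere, with meridian $\mu$ and longitude $\lambda$. Write its Alexander polynomial as
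\[
\Delta(t)=a_0+a_1t+\dots+a_{2g}t^{2g},\qquad a_0=1,
\]
and set
\[
E(K)=\{e\in\Z \mid 0<e<2g,\ a_{e+1}+a_{e+2}+\dots+a_{2g}\ne 0\}.
\]
The sums appearing here are coefficients of the Milnor torsion $\Delta(t)/(1-t)$. By Meng and Taubes \cite{MT}, they are Seiberg--Witten invariants of the exterior, up to sign.

\begin{theorem}\label{thm:main}
Let $K$ be a non-trivial fibered knot in an integral homology $3$-sphere, and let $e\in E(K)$. For any integer $m$, the knot group acts on $\R$ by homeomorphisms commuting with the unit translation so that
\[
\mu(0)=m,\qquad \lambda(0)=e.
\]
Consequently, every slope $p/q$ with $p$ dividing $e$ is order-detected.
\end{theorem}

The set $E(K)$ always contains $2g-1$, which is the previously known case. If $0<e<2g-1$, then the sums belonging to $e$ and to $2g-1-e$ add up to $\Delta(1)=\pm1$. Hence $E(K)$ has at least $g$ elements. For example, $E(K)=\{1,2,4,6,9\}$ for the $(-2,3,7)$-pretzel knot.

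Theorem \ref{thm:main} agrees with Floer theory in the following precise way. Suppose that the exterior has more than one $L$-space filling. Rasmussen and Rasmussen \cite{RR} proved that $\Delta(t)/(1-t)=\sum_{s\in S}t^s$ for some set $S$. They also proved that the $L$-space slopes form an interval bounded by two consecutive members of the set
\[
\mathcal{D}=\{p/q \mid p \text{ divides } x-y \text{ for some } x>y \text{ with } x\notin S,\ y\in S\}.
\]
In this situation $E(K)$ consists of the positive integers outside $S$, so Theorem \ref{thm:main} detects the part of $\mathcal{D}$ with $y=0$. If $S$ is closed under addition, then this part is the whole of $\mathcal{D}$, and it includes both ends of the $L$-space interval. The theorem itself makes no assumption on Floer homology.

By gluing, we obtain closed manifolds with left-orderable fundamental groups.

\begin{theorem}\label{thm:toroidal}
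Let $Y=M_1\cup M_2$ be a closed orientable $3$-manifold. Here $M_1$ is the exterior of a knot $K_1$ as in Theorem \ref{thm:main}, and $M_2$ is irreducible with incompressible torus boundary. Then $\pi_1(Y)$ is left-orderable in each of the following cases.
\begin{itemize}
\item[(1)] The rational longitude of $M_2$ is identified with a slope $p/q$ of $K_1$ such that $p$ divides an element of $E(K_1)$.
\item[(2)] $M_2$ is also the exterior of a knot $K_2$ as in Theorem \ref{thm:main}, each of $1,2,\dots,n_i$ divides an element of $E(K_i)$ for $i=1,2$, and
\[
|H_1(Y;\Z)|<(n_1+1)(n_2+1).
\]
\end{itemize}
\end{theorem}

When none of the sums vanishes, the bound in (2) is $4g_1g_2$, where $g_i$ is the genus of $K_i$.

\begin{corollary}\label{cor:satellite}
Let $K'$ be a satellite of a non-trivial fibered knot $K$ in $S^3$, with winding number $w\ne0$. Suppose that $r$-surgery on $K'$ yields an irreducible manifold $Y$ in which the companion torus is incompressible. If the numerator of $r/w^2$ divides an element of $E(K)$, then $\pi_1(Y)$ is left-orderable.
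\end{corollary}

These results fall short of the $L$-space conjecture for surgeries on $K$ itself. In our action, $\mu^p\lambda^q$ has a fixed point, but it need not act trivially. This cannot be avoided in general, as $1$-surgery on the right-handed trefoil shows. Also, we obtain a discrete set of slopes rather than an interval, and we do not treat non-fibered knots.

Like \cite{HT}, our argument uses $PSL_2(\R)$ and its universal cover. The difference is that we only represent the fiber group. The monodromy acts on the space of those representations for which the longitude moves $0$ to $e$, and its Lefschetz number there turns out to be $a_{e+1}+\dots+a_{2g}$. The space is not compact, and the monodromy may have no fixed point. However, the ordering defined by a representation can be fixed in the limit, and this is sufficient.

Two ingredients have predecessors. Lemma \ref{lem:fixed} is a finite form of Brumfiel's fixed point theorem for real spectra \cite{Br}; see \cite{BIPP} for real spectra of character varieties and the action of mapping classes on them. The homology found in Proposition \ref{prop:homology} is that of a symmetric product of the fiber, as the work of Hitchin \cite{Hi} and Mondello \cite{Mo} on Higgs bundles leads one to expect. We give elementary proofs of both statements. A connection between $SL_2(\R)$-representations of knot groups and Seiberg--Witten theory is also suggested in \cite{DR}.

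\section{Knot group and representations}\label{sec:group}

Let $M$ be the exterior of $K$, and let $G=\pi_1(M)$. The fundamental group $F$ of a fiber, based on the boundary, has a free basis $x_1,y_1,\dots,x_g,y_g$ with
\[
\lambda=[x_1,y_1]\cdots[x_g,y_g],\qquad [x,y]=xyx^{-1}y^{-1}.
\]
The monodromy gives an automorphism $\varphi$ of $F$ such that $\varphi(\lambda)=\lambda$ and
\begin{equation}\label{eq:group}
G=\langle F,\mu \mid \mu w\mu^{-1}=\varphi(w)\ \text{for}\ w\in F\rangle .
\end{equation}
If $\varphi_*$ denotes the induced map on $H_1(F)$, then $\Delta(t)=\det(1-t\varphi_*)$. We have $a_i=a_{2g-i}$, because $\varphi_*$ is symplectic. Since $H_1(M)=\Z$, the map $\varphi_*-1$ is invertible over $\Z$.

Set $H=PSL_2(\R)$. We identify the projective line with $\R/\Z$ by sending $\theta$ to the line through $v_\theta=(\cos\pi\theta,\sin\pi\theta)$. The universal covering group $\widetilde{H}$ consists of all lifts of elements of $H$ to homeomorphisms of $\R$. Let $T_\theta\in\widetilde{H}$ be the translation by $\theta$, and let $R_\theta\in H$ be its image. The kernel of $\widetilde{H}\to H$ is central, and is generated by $T_1$.

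Let $X=\mathrm{Hom}(F,H)=H^{2g}$, and define $\Phi:X\to X$ by $\Phi(\rho)=\rho\circ\varphi$. Any $\rho\in X$ has a lift $\tilde{\rho}:F\to\widetilde{H}$. As $\lambda$ is a product of commutators, the number
\[
\ell(\rho)=\tilde{\rho}(\lambda)(0)
\]
does not depend on the lift. The function $\ell$ is continuous, and $\ell\circ\Phi=\ell$. Hence $\Phi$ preserves the level set
\[
Z_e=\{\rho\in X\mid \ell(\rho)=e\}.
\]

\begin{lemma}\label{lem:trace}
The trace of $\Phi$ on $H_i(X;\Q)$ is $(-1)^ia_i$.
\end{lemma}

\begin{proof}
The group $H$ is homotopy equivalent to a circle. Let $u$ generate $H^1(H;\Q)$. For $w\in F$, let $u_w$ be the pull-back of $u$ by the map $\rho\mapsto\rho(w)$. Since $H$ is a connected topological group, $u_{ww'}=u_w+u_{w'}$. Thus $w\mapsto u_w$ identifies $H_1(F;\Q)$ with $H^1(X;\Q)$, and $H^*(X;\Q)$ is the exterior algebra on this space. We have $\Phi^*u_w=u_{\varphi(w)}$. So the trace in degree $i$ is that of $\Lambda^i\varphi_*$, which is $(-1)^ia_i$.
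\end{proof}

\section{Longitudes}\label{sec:longitude}

In this section, we find coordinates on $X$ in which $\ell$ is a sum of $2g$ functions of separate variables.

Let $\T=\{R_\theta\}\cong\R/\Z$ be the rotation subgroup of $H$, and let $B$ be the stabilizer of $0\in\R/\Z$. An element $b\in B$ is the projective class of a unique matrix
\begin{equation}\label{eq:borel}
\begin{pmatrix} c & d\\ 0 & 1\end{pmatrix},\qquad c>0.
\end{equation}
Let $\tilde{b}$ be its lift fixing $0$. Then $b\mapsto\tilde{b}$ is a continuous homomorphism. By the Iwasawa decomposition, multiplication gives homeomorphisms $B\times\T\to H$ and $\T\times B\to H$. Likewise, any element of $\widetilde{H}$ is uniquely of the form $T_\theta\tilde{b}$, where $\theta$ is its value at $0$.

Define a continuous function $f:H\to\R$ by
\[
f(bR_\theta)=\tilde{b}(\theta)-\theta .
\]
The right side depends only on $\theta$ modulo $1$. Since $\tilde{b}$ fixes every integer, we have $-1<f<1$, and $f(bR_\theta)=0$ when $\theta$ is an integer.

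\begin{proposition}\label{prop:coordinates}
There is a homeomorphism $X\to H^{2g}$, $\rho\mapsto(q_1,\dots,q_{2g})$, such that
\[
\ell(\rho)=f(q_1)+\dots+f(q_{2g}).
\]
\end{proposition}

\begin{proof}
First, we treat one commutator. Let $b_0\in B$ and $x,y\in H$, and choose lifts $\tilde{x},\tilde{y}$. Define $\theta_i\in\R$ and $b_i\in B$ successively by
\begin{equation}\label{eq:four}
\tilde{b}_0\tilde{x}=T_{\theta_1}\tilde{b}_1,\quad
\tilde{b}_1\tilde{y}=T_{\theta_2}\tilde{b}_2,\quad
\tilde{b}_2\tilde{x}^{-1}=T_{\theta_3}\tilde{b}_3,\quad
\tilde{b}_3\tilde{y}^{-1}=T_{\theta_4}\tilde{b}_4 .
\end{equation}
Given the first two equations, the last two are equivalent to
\begin{equation}\label{eq:two}
\tilde{b}_2\tilde{b}_1^{-1}T_{-\theta_1}=T_{\theta_3}\tilde{b}_3\tilde{b}_0^{-1},\qquad
\tilde{b}_3\tilde{b}_2^{-1}T_{-\theta_2}=T_{\theta_4}\tilde{b}_4\tilde{b}_1^{-1}.
\end{equation}
Let $q$ and $q'$ be the images in $H$ of these two elements. They do not depend on the choice of lifts. Evaluating (\ref{eq:two}) at $0$, we get $f(q)=\theta_1+\theta_3$ and $f(q')=\theta_2+\theta_4$. Hence (\ref{eq:four}) gives
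\begin{equation}\label{eq:commutator}
\tilde{b}_0[\tilde{x},\tilde{y}]=T_{f(q)+f(q')}\tilde{b}_4 .
\end{equation}

Conversely, let $b_0,q,q'$ be arbitrary. The two Iwasawa decompositions of $q$ and of $q'$ prescribe the $\theta_i$ modulo $1$, and the four elements
\[
b_3b_0^{-1},\quad b_3b_2^{-1},\quad b_2b_1^{-1},\quad b_4b_1^{-1}.
\]
These determine $b_3,b_2,b_1,b_4$ in this order. Then $x=b_0^{-1}R_{\theta_1}b_1$ and $y=b_1^{-1}R_{\theta_2}b_2$ form the unique pair which gives rise to $q,q'$. Every step is continuous, so $(b_0,x,y)\mapsto(b_0,q,q')$ is a homeomorphism of $B\times H^2$.

Now apply this to $(\rho(x_i),\rho(y_i))$ for $i=1,\dots,g$ in turn, and call the result $(q_{2i-1},q_{2i})$. We take $b_0=1$ for $i=1$, and afterwards we take as $b_0$ the element $b_4$ of the preceding step. The steps can be inverted in the same order, so this defines a homeomorphism. By (\ref{eq:commutator}), $\tilde{\rho}(\lambda)=T_{\sum f(q_i)}\tilde{b}$ for some $b\in B$. Evaluation at $0$ gives the formula.
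\end{proof}

We need two properties of $f$. Let $H_+=\{q\in H\mid f(q)>0\}$.

\begin{lemma}\label{lem:f}
\begin{itemize}
\item[(1)] There is a homeomorphism $H_+\cong(0,1)\times\R^2$ whose first coordinate is $f$.
\item[(2)] There is a homotopy $h_s:H\to H$, $0\le s\le1$, fixing $\T$ pointwise, such that $h_1$ is the identity, $h_0(bR_\theta)=R_\theta$, and $f\circ h_s=sf$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $bR_\theta\in H_+$. We may take $0<\theta<1$. Set $\theta'=\tilde{b}(\theta)$, so that $\theta<\theta'<1$. In the notation of (\ref{eq:borel}), $\cot\pi\theta'=c\cot\pi\theta+d$. Hence $(\theta,\theta',c)$ are coordinates on $H_+$, subject only to $0<\theta<\theta'<1$ and $c>0$. Since $f=\theta'-\theta$, the functions $f$, $\theta/(1-f)$ and $c$ identify $H_+$ with $(0,1)\times(0,1)\times(0,\infty)$.

(2) Let $q=bR_\theta$, and regard $b$ as the matrix (\ref{eq:borel}). The signed angle from $v_\theta$ to $bv_\theta$ is $\omega=\pi f(q)\in(-\pi,\pi)$. For $0\le r\le1$, the matrix $b_r=(1-r)I+rb$ lies in $B$, and $b_rv_\theta$ runs along the segment from $v_\theta$ to $bv_\theta$. Set
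\[
r=\frac{\sin s\omega}{\sin s\omega+|bv_\theta|\sin (1-s)\omega}.
\]
This extends continuously to $\omega=0$ by $r=s/(s+|bv_\theta|(1-s))$. We have $(1-r)\sin s\omega=r|bv_\theta|\sin(1-s)\omega$, so the angle from $v_\theta$ to $b_rv_\theta$ is $s\omega$. Thus $h_s(q)=b_rR_\theta$ has the required properties.
\end{proof}

\section{Lefschetz numbers}\label{sec:lefschetz}

Throughout the section, $e$ is an integer with $0<e<2g$, and $k=2g-1-e$. Homology is taken with rational coefficients.

\begin{proposition}\label{prop:homology}
The inclusion $Z_e\to X$ induces an isomorphism on $H_i$ for $i\le k$, and $H_i(Z_e)=0$ for $i>k$.
\end{proposition}

\begin{proof}
We use the coordinates of Proposition \ref{prop:coordinates}. Let $I,J$ range over the subsets of $\{1,\dots,2g\}$ having more than $e$ elements.

The following principle will be used three times. Let $U=\bigcup U_I$ and $V=\bigcup V_I$ be covers, each by open sets or by subcomplexes, with $U_I\cap U_J=U_{I\cup J}$ and $V_I\cap V_J=V_{I\cup J}$. If a map $U\to V$ restricts to a homotopy equivalence $U_I\to V_I$ for every $I$, then it induces an isomorphism on homology. This follows from the Mayer--Vietoris sequence, by induction on the number of sets in a union.

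Set
\[
N_I=\{(q_i)\in H^{2g}\mid q_i\in H_+\ \text{for all}\ i\in I\},\qquad N=\bigcup_I N_I .
\]
Since $f<1$ and $e>0$, a point of $Z_e$ has more than $e$ coordinates in $H_+$. Thus $Z_e\subset N$.

We claim that the inclusion $Z_e\cap N_I\to N_I$ is a homotopy equivalence. Let $I'$ be the complement of $I$. As $H_+$ is contractible, it suffices to show that the projection $Z_e\cap N_I\to H^{I'}$ is a homotopy equivalence. Its image is
\[
W=\Bigl\{(q_j)\in H^{I'}\Bigm| e-|I|<\sum_{j\in I'}f(q_j)<e\Bigr\}.
\]
By Lemma \ref{lem:f}(1), $Z_e\cap N_I$ is the product of $\R^{2|I|}$ and
\[
\Bigl\{((q_j),(u_i))\in W\times(0,1)^I\Bigm| \sum_{i\in I}u_i=e-\sum_{j\in I'}f(q_j)\Bigr\}.
\]
Moving each $u_i$ linearly to the average of the $u_i$ deforms the latter space onto a copy of $W$. The interval $(e-|I|,e)$ contains $0$. So $W$ contains $\T^{I'}$, and it is preserved by the homotopy of Lemma \ref{lem:f}(2), applied to all coordinates at once. Hence both $W$ and $H^{I'}$ deformation retract to $\T^{I'}$. This proves the claim, and therefore $Z_e\to N$ induces an isomorphism on homology.

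Next, identify $\T$ with $\R/\Z$, and set
\begin{align*}
A_I&=\{(\theta_i)\in\T^{2g}\mid \theta_i\ne0\ \text{for all}\ i\in I\},\\
C_I&=\{(\theta_i)\in\T^{2g}\mid \theta_i=\tfrac12\ \text{for all}\ i\in I\}.
\end{align*}
The retraction $h_0:H\to\T$ carries the contractible set $H_+$ into the contractible set $\T-\{0\}$. Hence its product $H^{2g}\to\T^{2g}$ restricts to homotopy equivalences $N_I\to A_I$. The inclusions $C_I\to A_I$ are also homotopy equivalences. By the principle above, the map $H_*(N)\to H_*(X)$ is identified with $H_*(\bigcup C_I)\to H_*(\T^{2g})$.

Give $\T$ the cell structure with the single vertex $1/2$. Then $\bigcup C_I$ is the $k$-skeleton of $\T^{2g}$. All cellular boundary maps of this torus vanish, and the conclusion follows.
\end{proof}

\begin{proposition}\label{prop:lefschetz}
The Lefschetz number of $\Phi:Z_e\to Z_e$ is $a_{e+1}+\dots+a_{2g}$.
\end{proposition}

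\begin{proof}
The inclusion $Z_e\to X$ commutes with $\Phi$. By Proposition \ref{prop:homology} and Lemma \ref{lem:trace}, the Lefschetz number is $a_0+\dots+a_k$. Now use $a_i=a_{2g-i}$.
\end{proof}

\section{Limits}\label{sec:limit}

The next lemma replaces the Lefschetz fixed point theorem for the non-compact space $Z_e$.

\begin{lemma}[cf.\ \cite{Br}]\label{lem:fixed}
Let $Z$ be a semi-algebraic set, partitioned into finitely many semi-algebraic subsets. If a continuous map $\Psi:Z\to Z$ has non-zero Lefschetz number, then there is a point $z\in Z$ such that $z$ and $\Psi(z)$ belong to the same subset.
\end{lemma}

\begin{proof}
After a semi-algebraic homeomorphism, $Z$ is bounded. Apply the triangulation theorem \cite[Theorem 9.2.1]{BCR} to its closure. We may then assume that $Z$ and each subset of the partition are unions of open simplices of a finite simplicial complex $L$. In the barycentric subdivision of $L$, let $C$ be the full subcomplex spanned by the vertices which lie in $Z$. An open simplex of the subdivision, with vertices the barycenters of $\sigma_0<\dots<\sigma_d$, is contained in the open simplex $\sigma_d$. Hence $C\subset Z$.

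Let $z\in Z$ lie in the open simplex $\sigma$ of $L$. In the subdivision, the barycentric coordinate of $z$ at the barycenter of $\sigma$ is positive, and this barycenter is a vertex of $C$. Define $r(z)\in C$ by deleting the coordinates of $z$ at the vertices outside $C$, and rescaling the others to have sum $1$. The map $r$ is continuous, and the segment from $z$ to $r(z)$ lies in $\sigma$. Thus $r:Z\to C$ is a deformation retraction which preserves every open simplex of $L$ in $Z$.

The map $r\circ\Psi:C\to C$ has the same Lefschetz number as $\Psi$. Since $C$ is a finite complex, there is a point $z$ with $r(\Psi(z))=z$. Then $z$ and $\Psi(z)$ lie in the same open simplex of $L$.
\end{proof}

We partition $Z_e$ by means of integer parts, as in the definition of the Euler cocycle (\cite{Gh}). For $h\in H$, let $\hat{h}$ be the lift with $0\le\hat{h}(0)<1$. For $\rho\in X$, let $\hat{\rho}:F\to\widetilde{H}$ be the homomorphism which sends each basis element $x$ to the lift of $\rho(x)$ so normalized. Define
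\[
n_\rho(w)=\lfloor\hat{\rho}(w)(0)\rfloor\in\Z \qquad (w\in F).
\]
We regard $H$ as a semi-algebraic set through the adjoint representation.

\begin{lemma}\label{lem:semialg}
For each $w\in F$, the function $\rho\mapsto n_\rho(w)$ takes finitely many values, and its level sets are semi-algebraic. For an integer $e$, the set $Z_e$ is semi-algebraic.
\end{lemma}

\begin{proof}
Order the projective line by identifying it with $[0,1)$. This ordering $\prec$ is a semi-algebraic relation. For $h,h'\in H$, we have $\hat{h}(0)\le\hat{h}\hat{h}'(0)<\hat{h}(0)+1$. Hence $\hat{h}\hat{h}'=T_\varepsilon\widehat{hh'}$, where $\varepsilon=1$ if $hh'(0)\prec h(0)$, and $\varepsilon=0$ otherwise. The case $h'=h^{-1}$ expresses $\hat{h}^{-1}$ in terms of $\widehat{h^{-1}}$. The first assertion follows by induction on the length of $w$. The set $Z_e$ is defined by $\rho(\lambda)\in B$ and $n_\rho(\lambda)=e$.
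\end{proof}

\begin{proposition}\label{prop:nu}
Let $e\in E(K)$. There are a function $\nu:F\to\Z$ and a sequence of homomorphisms $\psi_j:F\to\widetilde{H}$ such that
\begin{itemize}
\item[(1)] for each $w\in F$, $\nu(w)=\lfloor\psi_j(w)(0)\rfloor$ when $j$ is large;
\item[(2)] $\psi_j(\lambda)(0)=e$ for all $j$;
\item[(3)] $\nu\circ\varphi=\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\rho\in X$, let $\chi_\rho:F\to\Z$ be the homomorphism which sends each basis element $x$ to $n_\rho(\varphi(x))$. The normalized lift of $\Phi(\rho)$ is $w\mapsto T_{-\chi_\rho(w)}\hat{\rho}(\varphi(w))$. Therefore
\begin{equation}\label{eq:shift}
n_{\Phi(\rho)}(w)=n_\rho(\varphi(w))-\chi_\rho(w).
\end{equation}

Enumerate the elements of $F$ as $w_1,w_2,\dots$. For each $j$, partition $Z_e$ according to the values $n_\rho(w_1),\dots,n_\rho(w_j)$. By Proposition \ref{prop:lefschetz} and Lemmas \ref{lem:fixed} and \ref{lem:semialg}, there is $\rho_j\in Z_e$ with
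\begin{equation}\label{eq:same}
n_{\Phi(\rho_j)}(w_i)=n_{\rho_j}(w_i)\qquad(i\le j).
\end{equation}
By Lemma \ref{lem:semialg} and the diagonal argument, we can pass to a subsequence along which $n_{\rho_j}(w)$ is eventually constant for every $w$. Call this constant $n(w)$. Then $\chi_{\rho_j}$ is eventually equal to a fixed homomorphism $\chi$. From (\ref{eq:shift}) and (\ref{eq:same}),
\[
n\circ\varphi=n+\chi .
\]

Since $\varphi_*-1$ is invertible over $\Z$, there is a homomorphism $\eta:F\to\Z$ with $\eta\circ\varphi=\eta-\chi$. Set $\nu=n+\eta$ and $\psi_j(w)=T_{\eta(w)}\hat{\rho}_j(w)$. Then (1) and (3) hold. Also (2) holds, because $\eta(\lambda)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N$ be a compact orientable irreducible $3$-manifold with incompressible torus boundary, and let $\alpha\in\pi_1(\partial N)$ be primitive. We say that an orientation-preserving action of $\pi_1(N)$ on $\R$ is \textit{adapted to\/} $\alpha$ if $\alpha$ fixes $0$, while no element of $\pi_1(\partial N)-\langle\alpha\rangle$ has a fixed point.

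There are exactly four orderings of $\pi_1(\partial N)\cong\Z^2$ which determine the line spanned by $\alpha$. They are specified by the sign of $\alpha$ and the choice of a positive side of the line.

\begin{lemma}\label{lem:adapted}
If $\pi_1(N)$ has an action adapted to $\alpha$, then it has a conjugation-invariant set of left-orderings whose restrictions to $\pi_1(\partial N)$ are exactly these four orderings. In particular, $\alpha$ is order-detected.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{BRW}, $\pi_1(N)$ has a left-ordering $\prec$. For $\varepsilon,\varepsilon'\in\{\pm1\}$, declare $\gamma$ positive if $\varepsilon\gamma(0)>0$, or if $\gamma(0)=0$ and $1\prec\gamma^{\varepsilon'}$. This defines four left-orderings. Take the set of all their conjugates.

Complete $\alpha$ to a basis $\alpha,\beta$ of $\pi_1(\partial N)$ with $\beta(0)>0$. If $j>0$, then $\beta^j\alpha^i$ moves $0$ upward and has no fixed point, so it moves every point upward. The same is then true of its conjugates. Hence every ordering in our set determines the line spanned by $\alpha$. The choices of $\varepsilon$ and $\varepsilon'$ give all four restrictions.
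\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\nu$ and $\psi_j$ from Proposition \ref{prop:nu}. Let $\Gamma=F\times\langle z\rangle$, where $z$ has infinite order, and set
\[
P=\{wz^i\in\Gamma\mid \nu(w)+i\ge0\}.
\]
Extend $\psi_j$ to $\Gamma$ by $\psi_j(z)=T_1$, and let $P_j=\{\gamma\in\Gamma\mid\psi_j(\gamma)(0)\ge0\}$. Then $P_j$ is closed under multiplication, and $P_j\cup P_j^{-1}=\Gamma$. By Proposition \ref{prop:nu}(1), a given element lies in $P_j$ for all large $j$ if it lies in $P$, and for no large $j$ otherwise. Hence $P$ is closed under multiplication, and $P\cup P^{-1}=\Gamma$.

It follows that $D=P\cap P^{-1}$ is a subgroup, and that the rule
\[
\gamma D\le\gamma'D\iff\gamma^{-1}\gamma'\in P
\]
defines a $\Gamma$-invariant total ordering on $\Omega=\Gamma/D$. Let $o\in\Omega$ be the trivial coset. From the definition of $P$,
\begin{equation}\label{eq:cofinal}
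z^{\nu(w)}o\le wo<z^{\nu(w)+1}o\qquad(w\in F).
\end{equation}
In particular $o<zo$, and the orbit $\{z^io\}$ is unbounded in both directions. By Proposition \ref{prop:nu}(2), $\lambda z^{-e}$ lies in $P_j\cap P_j^{-1}$ for all $j$. Thus $\lambda o=z^eo$.

Extend $\varphi$ to $\Gamma$ by $\varphi(z)=z$. By Proposition \ref{prop:nu}(3), $\varphi(P)=P$. Hence the formula
\[
\mu\cdot\gamma D=z^m\varphi(\gamma)D
\]
defines an order-preserving bijection of $\Omega$. It commutes with $z$, and it conjugates the action of $w\in F$ to that of $\varphi(w)$. By (\ref{eq:group}), we obtain an action of $G\times\langle z\rangle$ on $\Omega$ with $\mu o=z^mo$ and $\lambda o=z^eo$.

Order $\Omega\times\Q$ lexicographically, and let the group act on the first factor. This ordered set is countable and dense, without end points, so its Dedekind completion is a line. The action extends to this line by homeomorphisms. By (\ref{eq:cofinal}), $z$ moves every point of the line upward. So we can choose a coordinate in which $z$ is the unit translation and $(o,0)$ is the origin. This proves the first assertion.

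Finally, let $p/q$ be a reduced fraction with $p$ dividing $e$, and take $m=-qe/p$. Then
\[
\mu^a\lambda^b(0)=am+be=\frac{e}{p}(bp-aq).
\]
This is an integer, and it vanishes only when $\mu^a\lambda^b$ is a power of $\alpha=\mu^p\lambda^q$. A homeomorphism which commutes with $T_1$ and sends $0$ to a non-zero integer has no fixed point. Hence the action is adapted to $\alpha$, and Lemma \ref{lem:adapted} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:toroidal}}

We use the following theorem of Bludov and Glass \cite[Theorem A]{BG}. Let $G_1,G_2$ be groups with a common subgroup $C$. Suppose that each $G_i$ has a non-empty conjugation-invariant set of left-orderings, and that the two sets have the same restrictions to $C$. Then $G_1*_CG_2$ has a left-ordering. Its application to toroidal manifolds follows \cite{BC,BGH}.

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
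The group $\pi_1(Y)$ is the amalgam of $\pi_1(M_1)$ and $\pi_1(M_2)$ along the group of the common boundary torus $\Sigma$. By Lemma \ref{lem:adapted} and the theorem just quoted, it suffices to find a primitive class $\alpha$ on $\Sigma$ such that both groups have an action adapted to $\alpha$.

Let $\lambda_i$ be the rational longitude of $M_i$. The image of $H_1(\Sigma;\Q)$ in $H_1(M_i;\Q)$ has dimension one. So there is a homomorphism $\pi_1(M_i)\to\Z$ whose restriction to $\pi_1(\Sigma)$ has kernel $\langle\lambda_i\rangle$. The resulting action by translations is adapted to $\lambda_i$.

In case (1), take $\alpha=\lambda_2$. The action of $\pi_1(M_1)$ is supplied by the proof of Theorem \ref{thm:main}.

In case (2), $H_1(Y)$ is the quotient of $H_1(\Sigma)$ by $\lambda_1$ and $\lambda_2$. Its order is $d=|\lambda_1\cdot\lambda_2|$, and by assumption $0<d<(n_1+1)(n_2+1)$. The map $\gamma\mapsto(\gamma\cdot\lambda_1,\gamma\cdot\lambda_2)$ embeds $H_1(\Sigma)$ in $\Z^2$ with index $d$. Hence two distinct lattice points of $[0,n_1]\times[0,n_2]$ are congruent modulo its image. Their difference gives a non-zero class $\alpha$ with $|\alpha\cdot\lambda_i|\le n_i$ for $i=1,2$. After dividing, we may assume that $\alpha$ is primitive. For each $i$, either $\alpha=\pm\lambda_i$, or the numerator $|\alpha\cdot\lambda_i|$ of its slope divides an element of $E(K_i)$. In both cases, $\pi_1(M_i)$ has an action adapted to $\alpha$.
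\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:satellite}]
The companion torus splits $Y$ into the exterior $M_1$ of $K$ and a manifold $M_2$ obtained by surgery on $K'$ in a solid torus. By assumption, $M_2$ is irreducible and has incompressible boundary. Let $\mu',\lambda'$ be the meridian and longitude of $K'$, and write $r=a/b$. In $H_1(M_2)$, we have $\mu=w\mu'$, $\lambda'=w\lambda$ and $a\mu'+b\lambda'=0$. Hence $a\mu+bw^2\lambda=0$, so the rational longitude of $M_2$ has slope $r/w^2$. Now apply Theorem \ref{thm:toroidal}(1).
\end{proof}

\end{document}
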